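\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mto}{\mapsto}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\begin{document}
\begin{center}
{\bf\Large A short proof of the {\boldmath$L^1$}-regularity\\[1.5mm]
of strong ILB-Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Gl\"{o}ckner and Suri proved that the Fr\'{e}chet-Lie groups of
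Hermas and Bedida, among them all strong ILB-Lie groups, are
$L^1$-regular. We give a shorter proof. Near any integrable curve in the
Lie algebra, the endpoint of the evolution is a finite product of values of
a map furnished by the implicit function theorem in Banach spaces.
This one formula yields both the existence of the evolution and its smooth
dependence on the curve. No result from the regularity theory of
Lie groups is used.
\end{abstract}
{\bf Classification:} 22E65 (primary); 34A12, 46E40.

\section{Introduction and statement of the results}
Much of the Lie theory of a Fr\'{e}chet-Lie group $G$, with identity $e$ and
Lie algebra $\cg=T_eG$, rests on the initial value problem
\begin{equation}\label{ivp}
\dot\eta(t)=\gamma(t).\eta(t),\qquad \eta(0)=e
\end{equation}
on $I:=[0,1]$. Here $v.x\in T_xG$ is the right translate of $v\in\cg$.
Milnor's notion of regularity~\cite{Mil} concerns smooth curves
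$\gamma$ in $\cg$. The group is called \emph{$L^1$-regular} if (\ref{ivp}) has
a unique absolutely continuous solution $\Evol(\gamma)$ for every
$\gamma\in L^1(I,\cg)$, and
\[
\Evol\colon L^1(I,\cg)\to C(I,G)
\]
is smooth (see \cite{MEA,Nik}). This property implies $L^p$-regularity and
$C^k$-regularity for all $p$ and $k$.

Omori's strong ILB-Lie groups~\cite{Omo} include the diffeomorphism groups
of compact manifolds. Their regularity for continuous $\gamma$ goes back
to~\cite{OMY}. Hermas and Bedida~\cite{HaB} placed them in a larger class of
groups $G=\bigcap_nG_n$, recalled in~\ref{setting}, and proved regularity
in Milnor's sense for that class. Our aim is a simple proof of the following
result of Gl\"{o}ckner and Suri \cite[Theorem~1.2]{GaS}.

\begin{thm}\label{main}
All Fr\'{e}chet-Lie groups in the class of Hermas and Bedida, and hence all
strong ILB-Lie groups, are $L^1$-regular.
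\end{thm}

The proof in~\cite{GaS} constructs a global solution in every Banach
manifold $G_n$, matches these solutions, passes to the projective limit of
absolutely continuous curves, and shows that $\Evol$ is continuous at~$0$.
Smoothness is then taken from a separate theorem, by which continuity at $0$
suffices (\cite[Theorem~1.6]{ANA}; Theorem~E in a later version).

We study the endpoint $\evol(\gamma)$ of the solution instead, and solve the
equation globally only in $G_1$. For each $m$, the implicit function theorem
gives a $C^m$ endpoint map $s$ with values in $G_m$, defined for small
$\gamma$. If $I_1,\ldots,I_N$ is a fine subdivision of $I$, then
\begin{equation}\label{key}
\evol(\gamma)=s(\one_{I_N}\gamma)\cdots s(\one_{I_1}\gamma).
\end{equation}
As $\gamma\mto\one_{I_i}\gamma$ is continuous and linear, this holds on an
\emph{open set} of curves $\gamma$. It shows at once that $\evol$ exists,
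takes values in $G_m$, and is $C^{m-n}$ as a map to $G_n$. Thus $\evol$ is a
smooth map to $G$. The whole solution is recovered from it as
$t\mto\evol(\one_{[0,t]}\gamma)$.

A few more lines give the extension \cite[Proposition~5.2]{GaS}, in which the
$G_n$ need not be groups (Proposition~\ref{general}). It is this extension
that \cite{GaS} applies to weighted diffeomorphism groups.

The ingredients have a history. Solving differential equations by the implicit
function theorem is Robbin's method~\cite{Rob}. Pierron and
Trouv\'{e}~\cite[\S2]{PaT} used that theorem to obtain finite-order
differentiability of evolution maps on $L^p$ for graded families of Banach
half-Lie groups, under other axioms (for such groups, see also~\cite{BHM}).
Subdividing time and multiplying the pieces is
a standard device, used in \cite{MEA} and~\cite{GaS}. The use of invariance to
keep a solution in the higher levels is in the spirit of Ebin and
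Marsden~\cite{EaM}. For $C^k$-curves, the passage from $\evol$ to $\Evol$ is
\cite[Theorem~A]{SEM}. Our contribution is to let (\ref{key}) provide existence
and smoothness together.

\section{Preliminaries and notation}
Manifolds are Hausdorff, and $\N=\{1,2,\ldots\}$.
The symbol $C^k$ refers to the calculus of Bastiani and
Keller \cite{Kel,GaN}, and $FC^k$ to continuous Fr\'{e}chet differentiability.
We write $\cL(Z,F)$ for the space of bounded operators between Banach spaces,
with the operator norm. Besides the implicit function theorem for
$FC^k$-maps between Banach spaces, we use the following standard facts.

\begin{numba}\label{calc}
(a) For maps between open subsets of Banach spaces,
$C^{k+1}$ implies $FC^k$, and $FC^k$ implies $C^k$ (see \cite{Kel,GaN}).

(b) Let $Y,Y'$ be locally convex spaces, $D\sub Y$ be open and
$h\colon D\to Y'$ be smooth. Then $C(I,D)$ is open in $C(I,Y)$, and
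$h_*\colon C(I,D)\to C(I,Y')$, $\xi\mto h\circ\xi$ is smooth
\cite[\S3]{GCX}. For Banach spaces, the same holds with $FC^k$ in place of
``smooth'' (the Omega Lemma, \cite[\S2.4]{AMR}).

(c) If $G$ is a Lie group and $h\colon Y\to G$ is smooth, then
$h_*\colon C(I,Y)\to C(I,G)$ is smooth. Indeed, let $\psi$ be a chart of $G$
at $e$, and $\xi_0\in C(I,Y)$. In the standard chart
$\eta\mto\psi\circ(\eta\,(h\circ\xi_0)^{-1})$ of $C(I,G)$, the map $h_*$ reads
$\xi\mto H_*(\xi,\xi_0)$, where $H(y,z):=\psi(h(y)h(z)^{-1})$ is smooth on an
open neighbourhood of the diagonal in $Y\times Y$. Now (b) applies.
\end{numba}

\begin{numba}\label{integ}
For a Fr\'{e}chet space $E$, the space $L^1(I,E)$ consists of the classes of
measurable $\gamma\colon I\to E$ with separable image for which
$\int_I q(\gamma(t))\,dt$ is finite for all continuous seminorms $q$.
These integrals define its topology. A curve in $E$ is \emph{absolutely
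continuous} if it is a primitive of an $L^1$-function, which is then its
derivative almost everywhere. For continuous curves in a manifold, this is
tested piecewise in charts.

(a) A $C^2$-map between Fr\'{e}chet manifolds takes absolutely continuous curves
to absolutely continuous curves, and the chain rule holds almost everywhere
\cite[Lemma~3.18]{MEA}.

(b) Let $E,F$ be Fr\'{e}chet spaces, $W$ be open in a Fr\'{e}chet space, and
$f\colon W\times E\to F$ be continuous and linear in the second argument.
If $x\colon[a,b]\to W$ is continuous and $\gamma\in L^1([a,b],E)$, then
$f\circ(x,\gamma)\in L^1([a,b],F)$ \cite[Lemma~2.1]{MEA}.
\end{numba}

\begin{numba}\label{trunc}
Let $X=L^1(I,E)$. Multiplication by the characteristic function $\one_J$ of an
interval $J\sub I$ is a linear map $X\to X$ which increases none of the above
seminorms. For fixed $\gamma$, the curve $t\mto\one_{[0,t]}\gamma$ in $X$ is
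continuous, by dominated convergence. Hence
\[
P\colon X\to C(I,X),\qquad P(\gamma)(t):=\one_{[0,t]}\gamma
\]
is a continuous linear map.
\end{numba}

\section{The setting of Hermas and Bedida}
We use the formulation of \cite[3.1]{GaS}.

\begin{numba}\label{setting}
Consider a chain of subgroups $G_1\supseteq G_2\supseteq\cdots$, each of which
is a smooth manifold modeled on Banach spaces, and put $G:=\bigcap_nG_n$.
The data also comprise an atlas of charts $\phi_j\colon U_j\to V_j\sub E_{1,j}$
of $G_1$, and a Banach space $E_{n,j}$ whenever $U_j$ meets $G_n$.
The axioms are:
\begin{itemize}
\item[(a)] Multiplication $G_{n+k}\times G_n\to G_n$ is $C^k$, for all $n,k\in\N$.
\item[(b)] If $U_j$ meets $G_{n+1}$, then $E_{n+1,j}$ is a continuously included
vector subspace of $E_{n,j}$.
\item[(c)] If $U_j$ meets $G_n$, then $\phi_j$ restricts to a chart of $G_n$ from
the open set $G_n\cap U_j$ onto an open subset of $E_{n,j}$.
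\item[(d)] If $U_j$ meets $G$, then $W_j:=\phi_j(G\cap U_j)$ is open in the
projective limit $E_j:=\bigcap_nE_{n,j}$.
\end{itemize}
The charts $\psi_j:=\phi_j|_{G\cap U_j}$ make $G$ a Fr\'{e}chet-Lie group, and
the groups so obtained form the class in Theorem~\ref{main}. It contains the
strong ILB-Lie groups by \cite[pp.\,632--633]{HaB}.
\end{numba}

\begin{numba}\label{conseq}
Three consequences of the axioms will be used.

(i) The inclusions $G\to G_m\to G_n$ for $m\geq n$ are smooth, being linear in the
above charts. A map $h$ from an open subset of a locally convex space to $G$ is
smooth as soon as it is smooth to every $G_n$. For then $h^{-1}(U_j)$ is open, and
on this set $\phi_j\circ h$ is smooth to every $E_{n,j}$, hence to their projective
limit.

(ii) The left action $G\times G_n\to G_n$ is smooth, since it factors through
$G_{n+k}\times G_n$ for every $k$.

(iii) For $m>n$, the product map $(G_m)^N\to G_n$,
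$(x_1,\ldots,x_N)\mto x_N(x_{N-1}\cdots x_1)$ is $C^{m-n}$, by (a) and induction
on $N$.
\end{numba}

\section{Lemmas on Carath\'{e}odory solutions}
From now on $G$ is as in \ref{setting}, and $X:=L^1(I,\cg)$.

\begin{numba}\label{sol}
Let $M$ be $G$ or one of the $G_m$. For $v\in\cg$ and $x\in M$, let
$v.x\in T_xM$ be the derivative of $G\to M$, $g\mto gx$ at $e$ in the direction
$v$. For $\gamma\in X$, a \emph{$\gamma$-solution in $M$} is an absolutely
continuous curve $\eta$ in $M$, defined on a compact subinterval of $I$, with
$\dot\eta(t)=\gamma(t).\eta(t)$ almost everywhere.

If $h\colon M\to G_1$ is $C^2$ and $h(gy)=gh(y)$ for all $g\in G$ and $y\in M$,
then differentiation at $g=e$ gives $Th(v.y)=v.h(y)$. By \ref{integ}\,(a),
$h$ therefore takes $\gamma$-solutions to $\gamma$-solutions. This applies to the
inclusion $M\to G_1$, and to the right translations $G_m\to G_1$, $y\mto yx$ for
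$m\geq3$ and $x\in G_1$.
\end{numba}

\begin{numba}\label{chart}
Let $\kappa\colon U\to V\sub F$ be a chart of $G_m$. Let $\chi$ be a chart of
$G_{2m+2}$ with $\chi(e)=0$ and model space $Z$. By \ref{setting}\,(a) and
\ref{calc}\,(a), the map $\mu(z,x):=\kappa(\chi^{-1}(z)\kappa^{-1}(x))$ is
$FC^{m+1}$ on an open neighbourhood of $\{0\}\times V$ in $Z\times F$. Hence
\[
A\colon V\to\cL(Z,F),\qquad A(x):=D_1\mu(0,x)
\]
is $FC^m$. Let $\iota\colon\cg\to Z$ be the derivative of $\chi|_G$ at $e$.
Then $v.\kappa^{-1}(x)$ is represented by $A(x)\iota v$. So a continuous curve
$x\colon[a,b]\to V$ represents a $\gamma$-solution if and only if
\begin{equation}\label{inteq}
x(t)=x(a)+\int_a^tA(x(\tau))\,\iota\gamma(\tau)\,d\tau
\qquad\mbox{for all $t\in[a,b]$.}
\end{equation}
\end{numba}

\begin{la}\label{unique}
Two $\gamma$-solutions $\eta,\zeta\colon I\to G_1$ with $\eta(0)=\zeta(0)$
coincide.
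\end{la}
\begin{proof}
Let $a$ be maximal with $\eta=\zeta$ on $[0,a]$, and suppose that $a<1$.
Choose a chart $\kappa$ at $\eta(a)$ on whose image the $FC^1$-map $A$ has a
Lipschitz constant $L$. For $b>a$ close to $a$, both curves stay in this chart on
$[a,b]$, and $\theta:=L\int_a^b\|\iota\gamma(\tau)\|\,d\tau<1$. By (\ref{inteq}),
the maximum $d$ of $\|\kappa\circ\eta-\kappa\circ\zeta\|$ on $[a,b]$ satisfies
$d\leq\theta d$. So $d=0$, contrary to the choice of $a$.
\end{proof}

\begin{la}\label{local}
For each $m\in\N$, there are an open $0$-neighbourhood $\Omega\sub X$ and a
$C^m$-map $s\colon\Omega\to G_m$ such that every $\gamma\in\Omega$ has a
$\gamma$-solution $I\to G_m$ starting at $e$ and ending at $s(\gamma)$.
\end{la}
\begin{proof}
In \ref{chart}, take a chart with $\kappa(e)=0$, and define
\[
\Phi\colon L^1(I,Z)\times C(I,V)\to C(I,F),\qquad
\Phi(\beta,x)(t):=x(t)-\int_0^tA(x(\tau))\beta(\tau)\,d\tau.
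\]
The integral term is a bounded bilinear function of $\beta$ and
$A_*(x)\in C(I,\cL(Z,F))$. Thus $\Phi$ is $FC^m$, by \ref{calc}\,(b).
Since $\Phi(0,x)=x$, we have $\Phi(0,0)=0$ and $D_2\Phi(0,0)=\id$.
The implicit function theorem gives an $FC^m$-map $\sigma\colon B\to C(I,V)$ on
an open $0$-neighbourhood $B\sub L^1(I,Z)$ with $\Phi(\beta,\sigma(\beta))=0$.
In view of (\ref{inteq}), we can take
$\Omega:=\{\gamma\in X\colon\iota\circ\gamma\in B\}$ and
$s(\gamma):=\kappa^{-1}(\sigma(\iota\circ\gamma)(1))$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\begin{numba}\label{factor}
\emph{The product formula.}
Fix $m\geq3$, and let $s\colon\Omega\to G_m$ be as in Lemma~\ref{local}.
For $N\in\N$, put $I_i:=[\frac{i-1}{N},\frac iN]$ and
\[
O_N:=\{\gamma\in X\colon \one_{I_i}\gamma\in\Omega\mbox{ for }i=1,\ldots,N\}.
\]
By \ref{trunc}, these sets are open. They cover $X$, because the
$\one_{I_i}\gamma$ are the increments of the uniformly continuous curve
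$P(\gamma)$.

Given $\gamma\in O_N$, let $\eta_i\colon I\to G_m$ be a
$\one_{I_i}\gamma$-solution from $e$ to $s(\one_{I_i}\gamma)$. It equals $e$
before $I_i$, is a $\gamma$-solution on $I_i$, and is constant after $I_i$.
The pointwise product
\[
\eta_\gamma(t):=\eta_N(t)\cdots\eta_1(t)
\]
therefore equals $\eta_1(t)$ on $I_1$. For $i\geq2$, it equals $\eta_i(t)x_i$ on
$I_i$, with the fixed element $x_i:=\eta_{i-1}(1)\cdots\eta_1(1)$.
By \ref{sol}, $\eta_\gamma$ is a $\gamma$-solution in $G_1$ on each $I_i$,
hence on $I$, and it starts at $e$. By Lemma~\ref{unique}, it depends on none of
the choices; in particular, it does not depend on $m$ or $N$.
So $\evol(\gamma):=\eta_\gamma(1)$ is defined for all $\gamma\in X$, and
(\ref{key}) holds on $O_N$.
\end{numba}

\begin{numba}\label{smooth}
\emph{The map $\evol\colon X\to G$ is smooth.}
By (\ref{key}) and \ref{conseq}\,(iii), for all $n<m$ the map $\evol$ takes values
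in $G_n$ and is $C^{m-n}$ to $G_n$ on each $O_N$, hence on $X$. As $m$ is
arbitrary, $\evol$ is a smooth map to every $G_n$. It thus takes values in $G$,
and is smooth to $G$ by \ref{conseq}\,(i).
\end{numba}

\begin{numba}\label{paths}
\emph{The map $X\to C(I,G)$, $\gamma\mto\eta_\gamma$ is smooth.}
The stopped curve $\tau\mto\eta_\gamma(\min\{\tau,t\})$ is a
$\one_{[0,t]}\gamma$-solution in $G_1$. Lemma~\ref{unique} gives
$\eta_\gamma(t)=\evol(\one_{[0,t]}\gamma)$, that is,
\[
\eta_\gamma=\evol_*(P(\gamma)).
\]
So $\eta_\gamma$ is a continuous curve in $G$, and it depends smoothly on
$\gamma$ by \ref{smooth}, \ref{trunc} and \ref{calc}\,(c).
\end{numba}

\begin{numba}\label{inG}
\emph{The curve $\eta_\gamma$ solves {\rm(\ref{ivp})} in $G$.}
Subdivide $I$ into intervals $[a,b]$, each mapped by $\eta_\gamma$ into some
$U_j$. Then $x:=\psi_j\circ\eta_\gamma\colon[a,b]\to W_j$ is continuous by
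\ref{paths}. Let $f\colon W_j\times\cg\to E_j$ be the smooth map which represents
$(y,v)\mto v.y$ in the chart $\psi_j$ of $G$. By \ref{sol}, it also represents
$v.y$ in the chart $\phi_j$ of $G_1$, for $y\in G\cap U_j$. Hence
\[
x(t)=x(a)+\int_a^tf(x(\tau),\gamma(\tau))\,d\tau
\]
holds in $E_{1,j}$. The integrand belongs to $L^1([a,b],E_j)$ by
\ref{integ}\,(b), and the inclusion $E_j\to E_{1,j}$ is continuous, linear and
injective. So the identity holds in $E_j$, and $\eta_\gamma$ is a
$\gamma$-solution in $G$. It is the only one starting at $e$, by \ref{sol} and
Lemma~\ref{unique}.
\end{numba}
Thus $\Evol(\gamma)=\eta_\gamma$ exists for all $\gamma\in X$, and $\Evol$ is
smooth by \ref{paths}. Theorem~\ref{main} is proved.\hspace*{\fill}$\Box$

\section{A generalization}
Inversion in the groups $G_n$ played no role. We therefore also recover
\cite[Proposition~5.2]{GaS}.

\begin{prop}\label{general}
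Let $M_1\supseteq M_2\supseteq\cdots$ be smooth Banach manifolds with charts as in
{\rm\ref{setting}\,(b)--(d)}, and let $M_\infty:=\bigcap_nM_n$ be a manifold with
the atlas $(\psi_j)$. Let $G$ be a Fr\'{e}chet-Lie group which is an open
submanifold of $M_\infty$. Suppose that the multiplication of $G$ extends to a
map $M_2\times M_1\to M_1$ which restricts to $C^k$-maps
$M_{n+k}\times M_n\to M_n$ for all $n,k\in\N$, and satisfies
\[
ez=z,\qquad (xy)z=x(yz)\qquad\mbox{for all }(x,y,z)\in M_3\times M_2\times M_1.
\]
Then $G$ is $L^1$-regular.
\end{prop}
\begin{proof}
Replace $G_n$ by $M_n$ and bracket all products from the right. The arguments up
to \ref{smooth} then show that $\evol\colon X\to M_\infty$ is smooth, since
\ref{conseq}\,(i) holds for $M_\infty$. As $\evol(0)=e$, the set $\evol^{-1}(G)$
is an open $0$-neighbourhood. Repeat \ref{factor} with $\Omega$ replaced by
$\Omega\cap\evol^{-1}(G)$. We have $s=\evol$ on $\Omega$ by \ref{sol} and
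Lemma~\ref{unique}, so all factors in (\ref{key}) now lie in the group $G$.
Hence $\evol(X)\sub G$. Steps \ref{paths} and \ref{inG} apply as before, with the
charts $\psi_j$ restricted to $G$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AMR} Abraham, R., J.\,E. Marsden and T. Ratiu,
``Manifolds, Tensor Analysis, and Applications,'' 2nd ed., Springer, 1988.
\bibitem{BHM} Bauer, M., P. Harms and P.\,W. Michor,
\emph{Regularity and completeness of half-Lie groups}, arXiv:2302.01631.
\bibitem{EaM} Ebin, D.\,G. and J. Marsden,
\emph{Groups of diffeomorphisms and the motion of an incompressible fluid},
Ann.\ of Math.\ {\bf 92} (1970), 102--163.
\bibitem{GCX} Gl\"{o}ckner, H.,
\emph{Lie group structures on quotient groups and universal complexifications
for infinite-dimensional Lie groups}, J. Funct.\ Anal.\ {\bf 194} (2002), 347--409.
\bibitem{SEM} Gl\"{o}ckner, H.,
\emph{Regularity properties of infinite-dimensional Lie groups, and
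semiregularity}, arXiv:1208.0715.
\bibitem{MEA} Gl\"{o}ckner, H.,
\emph{Measurable regularity properties of infinite-dimensional Lie groups},
arXiv:1601.02568.
\bibitem{ANA} Gl\"{o}ckner, H.,
\emph{Lie groups of real analytic diffeomorphisms are $L^1$-regular},
arXiv:2007.15611.
\bibitem{GaN} Gl\"{o}ckner, H. and K.-H. Neeb,
``Infinite-Dimensional Lie Groups,'' arXiv:2602.12362.
\bibitem{GaS} Gl\"{o}ckner, H. and A. Suri,
\emph{$L^1$-regularity of strong ILB-Lie groups}, arXiv:2410.02909.
\bibitem{HaB} Hermas and Bedida, the article cited under these names
in~\cite{GaS}; its setting, results and page numbers are quoted here
from~\cite{GaS}.
\bibitem{Kel} Keller, H.\,H.,
``Differential Calculus in Locally Convex Spaces,'' Springer, 1974.
\bibitem{Mil} Milnor, J., \emph{Remarks on infinite-dimensional Lie groups},
pp.\,1007--1057 in: ``Relativit\'{e}, groupes et topologie II,''
North-Holland, 1984.
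\bibitem{Nik} Nikitin, N.,
\emph{Measurable regularity of infinite-dimensional Lie groups based on Lusin
measurability}, arXiv:1904.10928.
\bibitem{Omo} Omori, H., ``Infinite-Dimensional Lie Groups,''
Amer.\ Math.\ Soc., 1997.
\bibitem{OMY} Omori, H., Y. Maeda, A. Yoshioka and O. Kobayashi,
\emph{On regular Fr\'{e}chet-Lie groups IV}, Tokyo J. Math.\ {\bf 5} (1982),
365--398.
\bibitem{PaT} Pierron, T. and A. Trouv\'{e},
\emph{The graded group action framework for sub-Riemannian orbit models in shape
spaces}, arXiv:2406.16930.
\bibitem{Rob} Robbin, J.\,W.,
\emph{On the existence theorem for differential equations},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 19} (1968), 1005--1006.
\end{thebibliography}}
\end{document}
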